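\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\emin}{e_{\min}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Free rational curves on multiprojective hypersurfaces]{Free rational curves on multiprojective hypersurfaces and the circle method}
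\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Manin--Peyre conjecture over $\FF_q(T)$, for $q$ large, for smooth hypersurfaces in a product of any number of projective spaces. The number of variables required is polynomial in the degree, and a non-degeneracy condition is imposed in small characteristic. We also show that Peyre's count of points of freeness at least $\ve_B$ has the predicted asymptotic behaviour if and only if $\ve_B\to0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $r\geq2$ and let $X\subset\PP^{n_1-1}\times\dots\times\PP^{n_r-1}$ be a smooth hypersurface over a field $k$, cut out by a form $F(\x_1,\dots,\x_r)$ of degree $d_i\geq1$ in $\x_i$. For a hypersurface in a single projective space, Browning and Sawin \cite{BS} bounded the locus of non-free rational curves and deduced a case of Peyre's conjecture \cite{Pe} on free rational points. They needed exponentially many variables in terms of the degree. They found that the threshold for freeness could be kept fixed, and suggested that this might be special to Picard rank one. We treat arbitrary Picard rank with polynomially many variables, and confirm their suggestion for these hypersurfaces.

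Put $D=\sum d_i$, $n=\sum n_i$ and $\iota_i=n_i-d_i$. Let $\nabla_iF$ be the gradient with respect to $\x_i$, and set
\[
\Sigma_i=\{\x\in\AA^n:\nabla_iF(\x)=\mathbf 0\},\qquad \sigma=\min_i\codim\Sigma_i .
\]
Our standing hypothesis is that
\begin{equation}\label{eq:hyp}
d_1\cdots d_r\neq0\text{ in }k\qquad\text{and}\qquad\sigma\geq32rD^2 .
\end{equation}
One always has $\sigma\leq\min n_i$. By Lemma \ref{lem:sigma}, equality holds for every smooth $X$ if the characteristic is zero or large, and for general $X$ whenever $d_1\cdots d_r\neq0$ in $k$. In these cases \eqref{eq:hyp} only asks that each $n_i\geq32rD^2$.

The variety $X$ can have accumulating subvarieties. All our results refer to a dense open subset $U\subset X$ that depends only on $F$ and is constructed in \S\ref{s:ex}.

\subsection{Geometry}

For $\e=(e_1,\dots,e_r)\in\ZZ_{\geq0}^r$, write $b(\e)=\sum\iota_ie_i$ and $\emin=\min e_i$. Let $M_\e$ be the scheme of maps $c:\PP^1\to X$ of multidegree $\e$ whose image meets $U$. As in \cite{BS}, we call $c$ \emph{$\rho$-free} if $c^*\cT_X\otimes\cO(-\rho)$ is globally generated. Let $Z_\e\subset M_\e$ be the closed set of maps that are not $\lfloor\emin/2\rfloor$-free.

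\begin{theorem}\label{t:geom}
Assume \eqref{eq:hyp} and let $\emin\geq20D^2$. Then $M_\e$ is geometrically irreducible of dimension $b(\e)+\dim X$, and
\[
\codim(Z_\e,M_\e)\geq\tfrac12\emin-9D^2 .
\]
\end{theorem}

There is no restriction on the ratios $e_i/e_j$. This uniformity is what the arithmetic applications require.

\subsection{Arithmetic}

Now let $k=\FF_q$ and $K=\FF_q(T)$. A point $x\in X(K)$ is a map $c:\PP^1\to X$. If $c$ has multidegree $\e$, the anticanonical height of $x$ is $H(x)=q^{b(\e)}$. Let $\iota=\gcd(\iota_1,\dots,\iota_r)$ and
\[
N_U(B)=\#\{x\in U(K):H(x)=q^B\}.
\]
For a place $v$ of $K$, let $\FF_v$ be the residue field and $q_v=\#\FF_v$. Peyre's Tamagawa number is
\[
\tau=\frac{q^{\dim X}}{(1-q^{-1})^r}\prod_v(1-q_v^{-1})^r\frac{\#X(\FF_v)}{q_v^{\dim X}} .
\]

\begin{theorem}\label{t:manin}
Assume \eqref{eq:hyp} and let $q\geq D^4$. Then $\tau>0$ and, as $B\to\infty$ through multiples of $\iota$,
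\[
N_U(B)=\frac{\iota\,\tau}{(r-1)!\,\iota_1\cdots\iota_r}\,q^BB^{r-1}+O_{q,F}(q^BB^{r-2}).
\]
\end{theorem}

Suppose that $H(x)=q^B$ with $B>0$, and let $\rho(x)$ be the largest $\rho$ for which $c$ is $\rho$-free. The freeness of $x$ is
\[
\ell(x)=\max(0,\rho(x))\dim X/B.
\]
Let $N_U^{\ve\text{-free}}(B)$ count the points of $U(K)$ with $H(x)=q^B$ and $\ell(x)\geq\ve$.

\begin{theorem}\label{t:free}
Under the hypotheses of Theorem \ref{t:manin} there is a constant $C=C(q,F)$ such that, whenever $\iota\mid B$ and $C/B\leq\ve\leq1$,
\[
C^{-1}\ve\leq1-\frac{N_U^{\ve\text{-free}}(B)}{N_U(B)}\leq C\ve .
\]
In particular, for $\ve_B\in[0,1]$, we have $N_U^{\ve_B\text{-free}}(B)\sim N_U(B)$ if and only if $\ve_B\to0$.
\end{theorem}

Peyre \cite[\S7.2]{Pe} observed that $\ve_B\to0$ is necessary for $\PP^1\times\PP^1$. Over $\mathbb Q$, Manin's conjecture was proved for biprojective hypersurfaces by Schindler \cite{Sch}, and for hypersurfaces in certain toric varieties by Mignot \cite{Mi}, with exponentially many variables. Over function fields, the results of Lee \cite{Lee}, Browning and Vishe \cite{BV} and Browning and Sawin \cite{BS} rely on Weyl differencing and are also exponential.

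Pugin \cite{Pu} and Sawin \cite{Sa} replaced Weyl differencing by Katz's estimate for singular exponential sums. The work closest to ours is that of Hase-Liu \cite{HL}, who used this approach to treat smooth hypersurfaces in one projective space with quadratically many variables, when $q$ is large and the characteristic exceeds the degree.

We follow the same route. The additional difficulty is that the boxes are arbitrarily lopsided. For each frequency we freeze the blocks of variables that are short relative to that frequency, and $U$ is designed so that this is always permissible. We then bound the singular locus by intersecting it with a suitable linear space, which takes the place of the weighted degeneration in \cite{HL}. Non-free curves are detected as in \cite{BS}, by an auxiliary variable and a pair of frequencies that are estimated separately.

These results fall short of the natural goal, which is Peyre's conjecture for arbitrary Fano varieties. They do not cover the whole Fano range $n_i>d_i$, nor small constant fields, nor number fields. We have not tried to optimise the constants.

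Implied constants depend only on the $n_i$ and $d_i$, unless we indicate otherwise.

\section{Examples and the open set}\label{s:ex}

\begin{lemma}\label{lem:sigma}
There is a number $p_0$, depending only on the $n_i$ and $d_i$, such that $\sigma=\min n_i$ for every smooth $X$ in characteristic $0$ or $p\geq p_0$. The same holds for general $F$ whenever $d_1\cdots d_r\neq0$ in $k$.
\end{lemma}

\begin{proof}
For $j\neq i$ we have $\{\x_j=\mathbf 0\}\subset\Sigma_i$, so $\sigma\leq\min n_j$. For the reverse inequality it is enough, by symmetry, to consider a component of $\Sigma_1$ on which no $\x_j$ vanishes identically. It defines a subvariety $W$ of the product of projective spaces, and we show that $\codim W\geq n_1$.

Work first in characteristic zero. Euler's identity gives $W\subset X$. Let $Y$ be the image of $W$ in $\prod_{j>1}\PP^{n_j-1}$, let $t$ be its codimension, and let $y\in Y$ be general. By generic smoothness, the derivatives of $F$ along $T_yY$ vanish on a dense subset of the fibre $W_y$, and so on all of it. Since $X$ is smooth, the $t$ derivatives normal to $Y$ have no common zero on $W_y$. They are forms of positive degree in $\x_1$, whence $\dim W_y<t$. Thus
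\[
\codim W=t+n_1-1-\dim W_y\geq n_1.
\]
The smooth forms with $\sigma<\min n_i$ make up a constructible set over $\ZZ$ with no point of characteristic zero. Such a set lies over finitely many primes.

Finally, if $d_1\neq0$ in $k$, the equation $\nabla_1F(\x)=\mathbf 0$ imposes $n_1$ independent linear conditions on $F$ at any point with all $\x_j\neq\mathbf 0$. The statement for general $F$ follows by counting dimensions.
\end{proof}

Some subvarieties do have to be removed. Suppose that $r=2$ and $n_2>\binom{n_1+d_1-1}{d_1}$. After a finite extension of $\FF_q$, the coefficients of $F$ as a form in $\x_1$ have a common zero $y$. Then $X$ contains $\PP^{n_1-1}\times\{y\}$, which has $\gg q^{Bn_1/\iota_1}$ points of height $q^B$ when $\iota_1\mid B$.

From now on we assume \eqref{eq:hyp} and put
\[
R=32D^2.
\]
For $J\subset\{1,\dots,r\}$ let $\AA_J=\prod_{j\in J}\AA^{n_j}$. Given $\y\in\AA_J$ and $i\notin J$, let $\Sigma_i(\y)\subset\AA_{J^c}$ be the fibre of $\Sigma_i$ over $\y$. The empty set has infinite codimension. Define
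\[
B_{i,J}=\{\y\in\AA_J:\codim\Sigma_i(\y)<(r-|J|)R\}.
\]
This set is closed, because the fibres are cut out by homogeneous equations. It is stable under scaling each block, and $B_{i,\emptyset}=\emptyset$ by \eqref{eq:hyp}. The construction works for the universal form over $\ZZ$, so $B_{i,J}$ is defined by equations of degree $O(1)$.

We call $\y\in\AA_J$ \emph{good} if $\y_{J'}\notin B_{i,J'}$ for all $J'\subset J$ and all $i\notin J'$. Let $\hat U\subset\AA^n$ be the open set of good points for $J=\{1,\dots,r\}$. No block $\x_j$ vanishes at a point of $\hat U$, since $\mathbf 0\in B_{i,\{j\}}$ for $i\neq j$. We let $U\subset X$ be the image of $\hat U\cap\{F=0\}$.

\begin{lemma}\label{lem:good}
Let $J\neq\{1,\dots,r\}$ and let $\y\in\AA_J$ be a good point over any extension of $k$.
\begin{enumerate}
\item For $i\notin J$ we have $\codim\Sigma_i(\y)\geq R$.
\item The set of $\z\in\AA_{J^c}$ with $(\y,\z)\notin\hat U$ has codimension at least $R$, and is defined by equations of degree $O(1)$.
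\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. For (2), only the sets $B_{i,J'}$ with $J'\not\subset J$ matter. Put $J_0=J\cap J'$, and suppose that the fibre of $B_{i,J'}$ over $\y_{J_0}$ is non-empty of codimension $t$. Then
\[
(r-|J_0|)R\leq\codim\Sigma_i(\y_{J_0})<t+(r-|J'|)R,
\]
so that $t>R$.
\end{proof}

Taking $J=\emptyset$, we see that $U$ is dense in $X$.

\section{Vector bundles on $\PP^1$}

Until \S\ref{s:ded} we take $k=\FF_q$ with $q\geq D^4$. Let $P_N=H^0(\PP^1,\cO(N))$ be the space of polynomials in $T$ of degree at most $N$. Given $\e$, put
\[
E=\sum d_ie_i,\qquad \mathcal B_\e=P_{e_1}^{n_1}\times\dots\times P_{e_r}^{n_r}.
\]
Thus $F(\x)\in P_E$ for $\x\in\mathcal B_\e$. We say that $\x$ is \emph{primitive} if no $\x_i$ vanishes at any point of $\PP^1$, including $\infty$. Each point of $M_\e(\FF_q)$ comes from exactly $(q-1)^r$ primitive zeros of $F$ in $\mathcal B_\e\cap\hat U(K)$. Our hypotheses are symmetric in the factors, so for a given $\e$ we may assume that
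\[
e_1=\max e_i .
\]

For a linear functional $\gamma\in P_N^\vee$, let $\deg\gamma$ be the least degree of an effective divisor $Z$ such that $\gamma$ factors through restriction to $Z$. Equivalently, it is the least $m$ such that $\gamma(aP_{N-m})=0$ for some non-zero $a\in P_m$. Linear algebra and a count of divisors give
\begin{equation}\label{eq:dir}
\deg\gamma\leq N/2+1,\qquad\#\{\gamma:\deg\gamma=m\}\leq2q^{2m}.
\end{equation}
For $0\leq s\leq e_1$ and $\gamma\in P_{E-s}^\vee$, let $W_\gamma$ be the subvariety of the affine space underlying $\mathcal B_\e$ that is defined by
\[
\gamma(\h\cdot\nabla_1F(\x))=0\quad\text{for all }\h\in P_{e_1-s}^{n_1}.
\]

The next lemma adapts \cite[\S3]{BS}.

\begin{lemma}\label{lem:bundle}
Let $0\leq\rho<\emin$, and let $\x$ be a primitive zero of $F$ whose map $c$ is not $\rho$-free. Then $\x\in W_\beta$ for some $\beta\in P_{E-\rho-1}^\vee$ with $\deg\beta>\emin-\rho$.
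\end{lemma}

\begin{proof}
Since $X$ is smooth, $\nabla F(\x)$ gives an exact sequence
\[
0\to\hat\cT\to\bigoplus_i\cO(e_i)^{n_i}\to\cO(E)\to0 .
\]
The Euler sequence exhibits $c^*\cT_X$ as a quotient of $\hat\cT$. Hence $\hat\cT(-\rho)$ is not globally generated, and so $H^1(\hat\cT(-\rho-1))\neq0$. As $H^1(\cO(e_i-\rho-1))=0$, the map
\[
\bigoplus_iP_{e_i-\rho-1}^{n_i}\to P_{E-\rho-1}
\]
is not surjective. Let $\beta\neq0$ annihilate its image. Then $\x\in W_\beta$.

If $\deg Z\leq\emin-\rho$, each $P_{e_i-\rho-1}$ surjects onto the sections over $Z$. The image of the above map therefore surjects onto $H^0(Z,\cO(E-\rho-1))$, and $\beta$ cannot factor through $Z$.
\end{proof}

\section{The circle method: identification of major arcs}

We shall use the following standard facts; see \cite[\S12.3]{Fu} for the form of B\'ezout's theorem behind them. The degree of an affine variety means the sum of the degrees of its components.

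\begin{itemize}
\item[(B1)] A variety of dimension at most $t$ and degree $\delta$ in $\AA^N$ has at most $\delta Q^t$ points in any product of $N$ sets of size $Q$.
\item[(B2)] If a variety is defined by equations of degree at most $D$, its components of codimension $j$ have total degree at most $D^j$.
\item[(B3)] Passing to the closure of a linear projection does not increase dimension or degree.
\end{itemize}

Fix a non-trivial additive character $\psi$ of $\FF_q$, and write $\EE_\x$ for the average over $\x\in\mathcal B_\e$. Let $\mathbf 1_{\hat U}$ be the indicator function of $\hat U(K)$. The following estimates are proved in \S\ref{s:minor}.

\begin{prop}\label{prop:key}
\begin{enumerate}
\item Let $\alpha\in P_E^\vee$. Let $G$ be a polynomial over $\FF_q$ in the coefficients of $\x$, of degree less than $d_1$ in those of $\x_1$. Then
\[
\EE_\x\mathbf 1_{\hat U}(\x)\,\psi\big(\alpha(F(\x))+G(\x)\big)\ll q^{4D^2-4\deg\alpha}.
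\]
\item Let $1\leq\rho\leq\emin/2$ and $\beta\in P_{E-\rho-1}^\vee$. Then
\[
\EE_\x\mathbf 1_{\hat U}(\x)\mathbf 1_{W_\beta}(\x)\ll q^{24D^2-12\deg\beta}.
\]
\end{enumerate}
\end{prop}

Let $\hat N(\e)$ be the number of zeros of $F$ in $\mathcal B_\e\cap\hat U(K)$. By orthogonality,
\begin{equation}\label{eq:circle}
\hat N(\e)=q^{b(\e)+n-1}\sum_{\alpha\in P_E^\vee}S(\alpha),\qquad S(\alpha)=\EE_\x\mathbf 1_{\hat U}(\x)\psi(\alpha(F(\x))).
\end{equation}
Our major arcs are the $\alpha$ with $\deg\alpha\leq\emin$.

A functional that factors through divisors $Z$ and $Z'$ with $\deg Z+\deg Z'\leq E+1$ also factors through their greatest common divisor. Since $E\geq2\emin$, the major arcs correspond bijectively to pairs $(Z,\gamma)$, where $\deg Z\leq\emin$ and $\gamma$ is a functional on $H^0(\cO_Z)$ that factors through no proper subdivisor. Here we have trivialised $\cO(1)$ on $Z$. Put
\[
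S_Z(\gamma)=q^{-n\deg Z}\sum_{\x\in H^0(\cO_Z)^n}\psi(\gamma(F(\x))),\qquad A(Z)=\sum_\gamma S_Z(\gamma),
\]
where $\gamma$ runs over functionals of this kind.

Split each $P_{e_i}$ into cosets of $P_{\emin}$. By (B1) and Lemma \ref{lem:good}(2), the proportion of $\x\in\mathcal B_\e$ outside $\hat U$ is $O(q^{-R(\emin+1)})$. Since $\mathcal B_\e$ surjects onto $H^0(\cO_Z)^n$, on the major arcs we have
\begin{equation}\label{eq:major}
S(\alpha)=S_Z(\gamma)+O(q^{-R(\emin+1)}).
\end{equation}
Apply this with every $e_i$ equal to $m=\deg Z$. For $m\geq4D^2$, Proposition \ref{prop:key} gives $S_Z(\gamma)\ll q^{-3m}$, and so
\begin{equation}\label{eq:tail}
\sum_{\deg Z=m}|A(Z)|\ll q^{-m}.
\end{equation}
Thus $\mathfrak S=\sum_ZA(Z)$ converges absolutely. The Chinese remainder theorem and orthogonality give $\mathfrak S=\prod_v\sigma_v$, where
\[
\sigma_v=\lim_{j\to\infty}q_v^{\,j}\operatorname{vol}\{\x\in\cO_v^n:v(F(\x))\geq j\}.
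\]

To evaluate $\sigma_v$, sort $\x$ by the valuations $a_i$ of its blocks. If $\sum a_id_i<j$, Hensel's lemma shows that the contribution is
\[
q_v^{-\sum a_i\iota_i}(1-q_v^{-1})^r\,\#X(\FF_v)\,q_v^{-\dim X}.
\]
Otherwise it is at most $q_v^{-\sum a_i\iota_i}$, and these terms disappear in the limit. Hence
\begin{equation}\label{eq:local}
\sigma_v\prod_i(1-q_v^{-\iota_i})=(1-q_v^{-1})^r\frac{\#X(\FF_v)}{q_v^{\dim X}}.
\end{equation}

\begin{lemma}\label{lem:count}
If $\emin\geq4D^2+2$ then
\[
\#M_\e(\FF_q)=q^{b(\e)}\left(\tau+O(q^{\dim X-\emin})\right).
\]
The same holds for all $\e$ if the implied constant may depend on $q$.
\end{lemma}

\begin{proof}
Suppose that $\emin\geq4D^2$. By \eqref{eq:dir} and Proposition \ref{prop:key}, the minor arcs contribute $O(q^{-\emin})$ to the sum in \eqref{eq:circle}. Together with \eqref{eq:major} and \eqref{eq:tail}, this gives
\[
\hat N(\e)=q^{b(\e)+n-1}\left(\mathfrak S+O(q^{-\emin})\right).
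\]
The set $\hat U(K)$ is stable under scaling each block by $K^\times$, and it contains no point with a zero block. We may therefore apply M\"obius inversion to the divisor of common zeros of each block. Writing $(1-t)(1-qt)=c_0+c_1t+c_2t^2$, we obtain
\[
(q-1)^r\#M_\e(\FF_q)=\sum_{\mathbf j\in\{0,1,2\}^r}c_{j_1}\cdots c_{j_r}\hat N(\e-\mathbf j).
\]
This multiplies the main term by
\[
\prod_i(1-q^{-\iota_i})(1-q^{1-\iota_i})=\prod_v\prod_i(1-q_v^{-\iota_i}).
\]
The first claim now follows from \eqref{eq:local} and $\dim X=n-r-1$. For the second, \eqref{eq:dir}, \eqref{eq:circle} and Proposition \ref{prop:key} give $\hat N(\e)\ll_q q^{b(\e)}$ for every $\e$.
\end{proof}

\begin{lemma}\label{lem:tau}
We have $\tau>0$ and $\tau=q^{\dim X}(1+O(q^{-1}))$.
\end{lemma}

\begin{proof}
The variety $X$ is a smooth ample divisor of dimension at least $5$. By the weak Lefschetz theorem, $H^1$ and $H^3$ vanish and $H^2$ is spanned by the $r$ hyperplane classes. Poincar\'e duality and the Weil conjectures give
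\[
\#X(\FF_v)=q_v^{\dim X}\left(1+rq_v^{-1}+O(q_v^{-2})\right).
\]
Each Euler factor of $\tau$ is therefore $1+O(q_v^{-2})$. It is positive by the Chevalley--Warning theorem, since $n_1>d_1$.
\end{proof}

\section{The circle method: minor arcs}\label{s:minor}

\subsection{Gaps in degrees}

The following is a form of Hase-Liu's lemma on the pivots of a Hankel matrix \cite[\S3]{HL}. We include a short proof.

\begin{lemma}\label{lem:gap}
Let $M,N\geq0$ and $\gamma\in P_{M+N}^\vee$. Suppose that
\[
V=\{a\in P_M:\gamma(aP_N)=0\}
\]
is non-zero. Then there are at least $\frac12\min(\deg\gamma,N+1)$ consecutive integers in $[0,M]$, none of which is the degree of an element of $V$.
\end{lemma}

\begin{proof}
Let $a\in V$ be non-zero of least degree $t$, and let $j\geq0$ be maximal with $aP_j\subset V$. Then $a\in P_{M-j}$ and $\gamma(aP_{N+j})=0$, so that $\deg\gamma\leq M-j$.

Suppose that $a'\in V$ has degree $t'$, where $t+j<t'\leq\min(M,N+j+1)$. Then $T^{j+1}a\in P_M\setminus V$, and so $\gamma(aT^{N+j+1})\neq0$. It follows that
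\[
\gamma(aa'T^{N+j+1-t'})\neq0.
\]
But $aT^{N+j+1-t'}\in P_N$, which contradicts $a'\in V$.

Thus no element of $V$ has its degree in $[0,t-1]$ or in $[t+j+1,\min(M,N+j+1)]$. Together these intervals contain at least $\min(M-j,N+1)$ integers.
\end{proof}

\subsection{The singular locus}

Let $0\leq s\leq e_1$ and $\gamma\in P_{E-s}^\vee$. Put
\begin{equation}\label{eq:w}
w=w(\gamma)=\left\lfloor\frac{\min(\deg\gamma,e_1-s+1)}{2D}\right\rfloor ,
\end{equation}
and suppose that $w\geq1$. We divide the blocks into long and short ones,
\[
I=\{i:e_i\geq w-1\},\qquad J=I^c ,
\]
noting that $1\in I$. Write $\x=(\x_I,\y)$. For a fixed value of the short blocks $\y$, let $W_\gamma(\y)$ be the fibre of $W_\gamma$. It lies in the affine space whose coordinates are the coefficients of $\x_I$.

\begin{lemma}\label{lem:codim}
If $\y$ is good as a point of $\AA_J(K)$, then $\codim W_\gamma(\y)\geq Rw$.
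\end{lemma}

\begin{proof}
Put $d_1'=d_1-1$ and $d_i'=d_i$ for $i>1$. The entries of $\nabla_1F(\x)$ lie in $P_M$, where $M=\sum d_i'e_i$. The variety $W_\gamma$ is defined by asking that they all lie in the space $V$ of Lemma \ref{lem:gap}, with $N=e_1-s$.

For $i\in I$ choose integers $0\leq a_i\leq e_i-w+1$, and consider the linear space
\[
\Lambda=\{\x_I:\x_i=T^{a_i}\x_i'\text{ with }\x_i'\in P_{w-1}^{n_i}\}.
\]
On $\Lambda$ we have $\nabla_1F(\x_I,\y)=T^A\nabla_1F(\x_I',\y)$, with $A=\sum_{i\in I}d_i'a_i$. The entries of $\nabla_1F(\x'_I,\y)$ lie in $P_L$, where
\[
L=\sum_{i\in I}d_i'(w-1)+\sum_{j\in J}d_je_j\leq(D-1)(w-1).
\]

We claim that the $a_i$ can be chosen so that $T^AP_L\cap V=0$. This is clear if $V=0$. Otherwise Lemma \ref{lem:gap} supplies at least $Dw\geq L+D$ consecutive integers in $[0,M]$ that are not degrees of elements of $V$. On increasing the $a_i$ one at a time, $A$ passes from $0$ to $M-L$ in steps of at most $D$. Some interval $[A,A+L]$ therefore lies among these integers, which proves the claim. The claim persists after any extension of $\FF_q$.

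With this choice, every point of $W_\gamma(\y)\cap\Lambda$ satisfies $\x_I'\in\Sigma_1(\y)$. By Lemma \ref{lem:good}(1) and (B1), the number of such points over $\FF_{q^\nu}$ is $O(q^{\nu(\dim\Lambda-Rw)})$, uniformly in $\nu$. The Lang--Weil estimate \cite{LW} now shows that $W_\gamma(\y)\cap\Lambda$ has codimension at least $Rw$ in $\Lambda$.

Finally, $W_\gamma(\y)$ is defined by homogeneous equations, so each of its components meets $\Lambda$ at the origin. The lemma follows from the affine dimension theorem.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

We use the following estimate. It combines Katz's vanishing theorem \cite{Ka} with the Betti number bounds of Wan and Zhang \cite{WZ}, and it is proved in this form in \cite[\S2]{HL}.

\begin{lemma}\label{lem:katz}
Let $P\in\FF_q[u_1,\dots,u_N]$ have degree $d\geq2$ prime to $q$, and assume that $q>(d-1)^2$. Let $h$ be the codimension in $\AA^N$ of the common zero locus of the partial derivatives of the degree $d$ part of $P$. Then
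\[
\Big|q^{-N}\sum_{\mathbf u\in\FF_q^N}\psi(P(\mathbf u))\Big|\leq\frac{((d-1)/\sqrt q)^h}{1-(d-1)/\sqrt q}.
\]
\end{lemma}

When $d\leq D$ and $q\geq D^4$, the right hand side is at most $2q^{-h/4}$. This last bound also holds if the degree $d$ part vanishes, since then $h=0$. It holds too if $d=1$ and the linear part is non-zero, since then $h=\infty$ and the sum is zero.

We begin with part (1) of the proposition. Let $w=w(\alpha)$, with $s=0$, and put $H=Rw$. By \eqref{eq:dir} we have $\deg\alpha\leq D(e_1+1)/2$, whence $w>D^{-2}\deg\alpha-1$. It therefore suffices to bound the average by $O(q^{-H/8})$, and we may assume that $w\geq1$.

Fix the short blocks $\y$. If $\y$ is not good, the indicator function vanishes. If it is good, split the ranges of the long variables into cosets of $P_{w-1}$. Lemma \ref{lem:good}(2) and (B1) show that removing $\mathbf 1_{\hat U}$ changes the average over $\x_I$ by $O(q^{-H})$.

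Write $\x_I=(\x_1,\z)\in\AA^{N_1}\times\AA^{N_2}$, in terms of coefficients. Let $h(\z)$ be the codimension in $\AA^{N_1}$ of the fibre of $W_\alpha(\y)$ over $\z$. As a polynomial in the coefficients of $\x_1$, the phase has degree $d_1$ part $\alpha(F(\x))$. The partial derivatives of this part cut out precisely that fibre. Hence the average over $\x_1$ has absolute value at most $2q^{-h(\z)/4}$, and the $\z$ with $h(\z)>H/2$ contribute $O(q^{-H/8})$.

It remains to count the $\z\in\FF_q^{N_2}$ with $h(\z)\leq H/2$. Let $\Pi\subset\AA^{N_1}$ be a general affine subspace over $\overline{\FF}_q$, of dimension $\min(\lfloor H/2\rfloor,N_1)$. It meets the fibre over each of these finitely many $\z$. By Lemma \ref{lem:codim} and the generality of $\Pi$, the variety $W_\alpha(\y)\cap(\Pi\times\AA^{N_2})$ has codimension at least $H$ in $\Pi\times\AA^{N_2}$. It is defined by equations of degree at most $D$, and its projection to $\AA^{N_2}$ contains all of our $\z$. By (B1)--(B3), their number is at most
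\[
\sum_{j\geq H}D^jq^{N_2+H/2-j}\leq2q^{N_2-H/4},
\]
because $D/q\leq q^{-3/4}$. This proves (1).

For (2), let $w=w(\beta)$, with $s=\rho+1$. This time \eqref{eq:dir} gives
\[
\deg\beta\leq E/2\leq D(e_1-\rho),
\]
so that $w>(2D^2)^{-1}\deg\beta-1$. We may again assume that $w\geq1$ and that $\y$ is good. By Lemma \ref{lem:codim}, (B1) and (B2), the proportion of $\x_I$ lying in $W_\beta(\y)$ is at most
\[
\sum_{j\geq Rw}(D/q)^j\leq2q^{-3Rw/4}\ll q^{24D^2-12\deg\beta}.
\]
This completes the proof. \qed

\subsection{Non-free curves}

\begin{lemma}\label{lem:unfree}
If $\emin\geq2$ then
\[
\#Z_\e(\FF_q)\ll q^{b(\e)+\dim X+9D^2-\emin/2}.
\]
\end{lemma}

\begin{proof}
Take $\rho=\lfloor\emin/2\rfloor$. Lemma \ref{lem:bundle} and orthogonality give
\[
(q-1)^r\#Z_\e(\FF_q)\leq q^{b(\e)+n-1}\sum_{\deg\beta>\emin/2}\ \sum_{\alpha\in P_E^\vee}|S(\alpha,\beta)|,
\]
where $\beta$ runs over $P_{E-\rho-1}^\vee$ and
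\[
S(\alpha,\beta)=\EE_\x\mathbf 1_{\hat U}(\x)\mathbf 1_{W_\beta}(\x)\psi(\alpha(F(\x))).
\]
The function $\mathbf 1_{W_\beta}(\x)$ is the average of $\psi(\beta(\h\cdot\nabla_1F(\x)))$ over $\h\in P_{e_1-\rho-1}^{n_1}$. For fixed $\h$ this phase has degree less than $d_1$ in $\x_1$. Hence both parts of Proposition \ref{prop:key} bound $S(\alpha,\beta)$. Their geometric mean, with weights $\frac34$ and $\frac14$, is
\[
S(\alpha,\beta)\ll q^{9D^2-3\deg\alpha-3\deg\beta}.
\]
Summing with the help of \eqref{eq:dir} proves the lemma.
\end{proof}

\subsection{Deduction of Theorem \ref{t:geom}}\label{s:ded}

Suppose first that $k$ is finite, and let $\FF_q$ run over its large finite extensions. The construction of $U$ commutes with extension of the field. Lemmas \ref{lem:count} and \ref{lem:tau} show that
\[
q^{-b(\e)-\dim X}\#M_\e(\FF_q)\to1 .
\]
Deformation theory shows that every component of $M_\e$ has dimension at least $b(\e)+\dim X$. By Lang--Weil there is exactly one geometric component, and it has this dimension. In the same way, Lemma \ref{lem:unfree} gives the bound for $\dim Z_\e$.

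For general $k$, take a finitely generated subring over which $F$ is defined. After localising it, we may assume that every fibre is smooth and satisfies \eqref{eq:hyp}, and that $U$, $M_\e$ and $Z_\e$ extend compatibly to schemes of finite type. The conclusions hold at all closed points. They are constructible conditions, so they also hold at the generic point. \qed

\section{Peyre's freedom counting function}

In this section $q\geq D^4$ is fixed, implied constants may depend on $q$ and $F$, and the $e_i$ are no longer ordered. Let $\mathcal E(B)$ be the set of $\e\in\ZZ_{\geq0}^r$ with $b(\e)=B$. For $\iota\mid B$, elementary lattice point counting gives
\begin{equation}\label{eq:lattice}
\#\mathcal E(B)=\frac{\iota B^{r-1}}{(r-1)!\,\iota_1\cdots\iota_r}+O(B^{r-2}).
\end{equation}
Moreover, $O(B^{r-2})$ of these vectors have any prescribed value of $\emin$.

\begin{proof}[Proof of Theorem \ref{t:manin}]
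By Lemma \ref{lem:count},
\[
N_U(B)=q^B\sum_{\e\in\mathcal E(B)}\left(\tau+O(q^{-\emin})\right)=\tau q^B\#\mathcal E(B)+O(q^BB^{r-2}).
\]
We conclude by \eqref{eq:lattice} and Lemma \ref{lem:tau}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:free}]
Put $E_\ve(B)=N_U(B)-N_U^{\ve\text{-free}}(B)$. In view of Theorem \ref{t:manin}, we must show that $E_\ve(B)\asymp\ve q^BB^{r-1}$ once $\ve B$ is sufficiently large.

By Lemmas \ref{lem:count} and \ref{lem:unfree}, the points with $\emin\leq1$ and the points of the sets $Z_\e$ contribute $O(q^BB^{r-2})$ in total. Every other point has $\rho(x)\geq\lfloor\emin/2\rfloor$. For such a point, $\ell(x)<\ve$ forces $\emin\ll\ve B+1$. Lemma \ref{lem:count} therefore gives
\[
E_\ve(B)\ll(\ve B+1)q^BB^{r-2}.
\]

For the lower bound, let $c_1:\PP^1\to\PP^{n_1-1}$ be the first component of $c$. The map $c^*\cT_X\to c_1^*\cT_{\PP^{n_1-1}}$ has rank at least $n_1-2>0$. Its target is a sum of line bundles whose degrees are non-negative and add up to $n_1e_1$. Some summand of $c^*\cT_X$ thus has degree at most $n_1e_1$, and so $\rho(x)\leq n_1e_1$. It follows that $\ell(x)<\ve$ whenever
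\[
e_1<\frac{\ve B}{n_1\dim X}.
\]
By Lemma \ref{lem:count} there is a constant $e_0$ such that $\#M_\e(\FF_q)\geq\frac12\tau q^{b(\e)}$ when $\emin\geq e_0$. If $\ve B$ is large, there are $\gg\ve B$ values $e_1\geq e_0$ in the displayed range for which $\gcd(\iota_2,\dots,\iota_r)$ divides $B-\iota_1e_1$. Each of them has $B-\iota_1e_1\geq B/2$, and so extends to $\gg B^{r-2}$ vectors in $\mathcal E(B)$ with $\emin\geq e_0$. Hence $E_\ve(B)\gg\ve q^BB^{r-1}$.

The final assertion of the theorem follows, since $E_\ve(B)$ is non-decreasing in $\ve$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} T. Browning and W. Sawin, Free rational curves on low degree hypersurfaces and the circle method. \emph{Algebra Number Theory} {\bf 17} (2023). arXiv:1810.06882.

\bibitem{BV} T. Browning and P. Vishe, Rational curves on smooth hypersurfaces of low degree. \emph{Algebra Number Theory} {\bf 11} (2017), 1657--1675.

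\bibitem{Fu} W. Fulton, \emph{Intersection theory}. 2nd ed., Springer, 1998.

\bibitem{HL} M. Hase-Liu, Birch's theorem over function fields with quadratically many variables. arXiv:2608.27285.

\bibitem{Ka} N. M. Katz, Estimates for ``singular'' exponential sums. \emph{Int. Math. Res. Not.} (1999), no.~16, 875--899.

\bibitem{LW} S. Lang and A. Weil, Number of points of varieties in finite fields. \emph{Amer. J. Math.} {\bf 76} (1954), 819--827.

\bibitem{Lee} S. A. Lee, Birch's theorem in function fields. arXiv:1109.4953.

\bibitem{Mi} T. Mignot, Points de hauteur born\'ee sur les hypersurfaces lisses des vari\'et\'es toriques. \emph{Acta Arith.} {\bf 172} (2016), 1--97.

\bibitem{Pe} E. Peyre, Libert\'e et accumulation. \emph{Doc. Math.} {\bf 22} (2017), 1615--1659.

\bibitem{Pu} T. Pugin, \emph{An algebraic circle method}. Ph.D. thesis, Columbia University, 2011.

\bibitem{Sa} W. Sawin, The asymptotic in Waring's problem over function fields via a singular locus in the circle method. \emph{Geom. Funct. Anal.} {\bf 36} (2026), 642--706.

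\bibitem{Sch} D. Schindler, Manin's conjecture for certain biprojective hypersurfaces. \emph{J. reine angew. Math.} {\bf 714} (2016), 209--250.

\bibitem{WZ} D. Wan and D. Zhang, Betti number bounds for varieties and exponential sums. \emph{Adv. Math.} {\bf 490} (2026), 110852.

\end{thebibliography}

\end{document}
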